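\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\fS{\mathfrak{S}}
\def\fP{\mathfrak{P}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
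\newcommand{\SG}{S^{\mathbf{(G)}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Siegel modular forms of weight two and level $(4,8)$]{Dimension formulas for vector-valued Siegel modular forms of degree two, weight two and level $(4,8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By reducing a configuration of sixteen points in $\PP^4$ modulo $2$, we show that Igusa's group $\Gamma[4,8]$ has no cusp form of general type and weight $\det^2\otimes\Sym^j$, for any $j$. This covers level four, and it fails in level eight. We deduce that all modular forms of these weights on $\Gamma[4,8]$ are theta series, and we find their isotypical decomposition and their dimensions.
\end{abstract}

\maketitle

\section{Introduction}
We determine the spaces $M_{2,j}(\Gamma[4,8])$ of Siegel modular forms of degree $2$ and weight $\det^2\otimes\Sym^j$, for every $j$, as representations of the finite group $\Sp(4,\Z)/\Gamma[4,8]$. Taking invariants gives the principal levels $1$, $2$ and $4$. Our starting point is \cite[Theorem 5.3]{BC}, where Bergstr\"om and Cl\'ery, building on \cite{BFvdG,Roesner}, compute the $\fS_6$-isotypical decomposition of the space $\SG_{k,j}(\Gamma[2])$ of cusp forms of general type for $k\geq4$ and $j>0$. They leave $k=3$ as a conjecture. The weight $k=2$ is not seen by the cohomology of local systems, and it lies outside the range of the formulas in \cite{Tsushima,CvdGG}. Cl\'ery and van der Geer \cite{CvdG} conjectured that $S_{2,j}(\Gamma[2])$ consists of Yoshida lifts, and they proved this for $j<12$, and in level one for $j\leq52$. Beyond level $2$, the results known to us concern individual small values of $j$, see for instance \cite{Igusa64,FSM,Wieber}.

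Our main result is that, for all $j\geq0$,
\[
\SG_{2,j}(\Gamma[4,8])=\{0\}\qquad\text{and}\qquad
M_{2,j}(\Gamma[4,8])\cong(\cU\otimes\cH_j)^{W(F_4)},
\]
see Theorems \ref{thm-general} and \ref{thm-theta}. Here $\cH_j$ is the space of harmonic polynomials of degree $j$ in four variables and $\cU$ is an explicit finite-dimensional piece of a Weil representation. Concretely, $M_{2,j}(\Gamma[4,8])$ is spanned by the terms of degree $j$ in $v$ of the products $\prod_{i=1}^4\theta_{a_i}(\tau,\lambda_iv)$ of theta functions with characteristics, where $\sum\lambda_i^2=0$. Closed generating series for $\Gamma[2,4]$, $\Gamma[4]$ and $\Gamma[4,8]$ are given in Corollary \ref{cor-dim}. The conjecture of \cite{CvdG} is the $\Gamma[2]$-invariant part of the result.

Among the levels $2^n$ the result is optimal: $\SG_{2,j}(\Gamma[2^n])$ vanishes for all $j$ if and only if $n\leq2$, see Corollary \ref{cor-sharp}. The vanishing also fails in level $5$. We have not been able to decide it in level $3$.

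Section \ref{sec-smf} fixes notation. In Section \ref{sec-van} we prove that $M_{2,j}(\Gamma[2],\xi)=\{0\}$ for certain characters $\xi$. As in \cite{CFvdG,CvdG2}, we write modular forms in terms of the six branch points of a curve of genus $2$. This leads to an interpolation problem at sixteen points of $\PP^4$, which we specialize, in the spirit of Nagata \cite{Nagata}, to the sixteen points of $\F_2^4$. Section \ref{sec-loc} shows that every relevant $L$-packet of $\GSp(4,\Q_2)$ contains one of the characters $\xi$. Section \ref{sec-two} combines the two using Arthur's multiplicity formula. Finally, Section \ref{sec-three} proves the case $k=3$ of the formula of \cite{BC}, so that no weight remains open in level $2$.

\section{Siegel modular forms}\label{sec-smf}
Put $\Gamma=\Sp(4,\Z)$, with principal congruence subgroups $\Gamma[N]$. For even $N$, let $\Gamma[N,2N]$ be the group of $\gamma=\mat ABCD\in\Gamma[N]$ such that $2N$ divides the diagonals of $B$ and $C$. It is normal in $\Gamma$. For a subgroup $\Gamma'$ with a character $\xi$, an element of $M_{k,j}(\Gamma',\xi)$ is a holomorphic function $F(\tau,v)$ on $\mathfrak H_2\times\C^2$, homogeneous of degree $j$ in $v$, such that
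\[
F(\gamma\tau,(C\tau+D)^{-t}v)=\xi(\gamma)\det(C\tau+D)^kF(\tau,v)\qquad(\gamma\in\Gamma').
\]
Odd $j$ is allowed. We write $n(X)=\mat1X01$, $\bar n(X)=\mat10X1$ and $m(A)=\mat A00{A^{-t}}$. The closures of $\Gamma[4,8]$ and $\Gamma[N]$ in $\Sp(4,\Z_2)$ are denoted by $K$ and $K(N)$.

\subsection{Arthur packets}\label{sec-arthur}
Put $G=\GSp(4)$. We use Arthur's classification \cite{Arthur}, proved by Gee and Ta\"ibi \cite{GeeTaibi}; for the results assumed there, see \cite{AGIKMS,HD}. The discrete automorphic representations of $G$ occur with multiplicity one and fall into six types. We need the following facts.
\begin{itemize}
\item The parameters of type \textbf{(G)} are the cuspidal representations of $\GL(4)$ of symplectic type, together with a similitude character. Every member of the corresponding global packet is cuspidal automorphic. The space $\SG_{k,j}(\Gamma')$ is spanned by the forms coming from these representations.
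\item The parameters of type \textbf{(Y)} are the pairs $\mu_1\not\cong\mu_2$ of cuspidal representations of $\GL(2)$ with the same central character.
\item For these two types, the packet at a finite place is an $L$-packet of \cite{GT1} with a generic member. It is either a singleton or a pair $\{\pi^+(\sigma_1,\sigma_2),\pi^-(\sigma_1,\sigma_2)\}$, where $\sigma_1,\sigma_2$ are discrete series of $\GL(2)$ with the same central character. Here $\pi^+$ is generic and is the theta lift from the split quaternion algebra, while $\pi^-$ is non-generic and is the theta lift of the Jacquet--Langlands transfers $\sigma_1',\sigma_2'$ to the division algebra.
\end{itemize}
A cusp form of weight $(2,j)$ has infinitesimal character $\pm\frac{j+1}2,\pm\frac{j+1}2$. For $j>0$ no two of these numbers differ by $1$, which excludes the other four types.

\subsection{Characters of \texorpdfstring{$\Gamma[2]$}{Gamma[2]}}
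We identify the characteristics $a=(a',a'')\in\{0,1\}^4$ with the elements of $\F_2^4$. For $a$ even put $\vartheta_a=\theta_a(\tau,0)$. For $a$ odd let $\vartheta_a$ be the linear term in $v$ of $\theta_a(\tau,v)$. By the transformation formula \cite[Chapter V]{IgusaBook}, $\vartheta_0^4$ lies in $M_{2,0}(\Gamma[2])$, and $\vartheta_a/\vartheta_0$ transforms under $\Gamma[2]$ with $k=0$ and with a character $\chi_a$. This character is trivial on $\Gamma[4,8]$, and
\[
\chi_a(n(2X))=i^{a'Xa'^t},\qquad \chi_a(\bar n(2X))=i^{-a''Xa''^t},\qquad
\chi_a(m(1+2Y))=(-1)^{a'Ya''^t}.
\]
These matrices generate $\Gamma[2]/\Gamma[4,8]=K(2)/K\cong(\Z/4)^4\times(\Z/2)^6$. Hence $\prod\chi_a^{e_a}$ determines, and is determined by, the symmetric matrix $T=\sum e_a\,a^ta$, with the diagonal taken modulo $4$ and the other entries modulo $2$. All $2^{14}$ such matrices occur, and so all characters of $K(2)/K$ are of this form.

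We call a character $\xi$ of $K(2)/K$ \emph{regular} if
\begin{equation}\label{eq-reg}
\xi(n(2X))=i^{\pm X_{22}}\qquad\text{and}\qquad \xi\bigl(m\mat1201\bigr)=-1,
\end{equation}
that is, if $T_{11}=T_{12}=0$, $T_{22}=\pm1$ and $T_{14}=1$.

\begin{lem}\label{lem-diag}
A regular character equals $\chi_{b_1}^{\pm1}\chi_{b_2}\chi_{b_3}^{-1}\chi_{b_4}^c$ for some basis $b_1,\dots,b_4$ of $\F_2^4$ and some $c\in\Z$.
\end{lem}
\begin{proof}
Giving $T$ amounts to giving the form $q(y)=yTy^t=\sum e_a(a\cdot y)^2\in\Z/4$ on $\F_2^4$. With $\langle y,y'\rangle=yTy'^t\bmod2$ we have $q(y+y')=q(y)+q(y')+2\langle y,y'\rangle$. Let $\varepsilon_i$ be the standard basis. Choose $y_1\in\{\varepsilon_2,\varepsilon_1+\varepsilon_2\}$ with $\langle y_1,\varepsilon_4\rangle\equiv q(\varepsilon_4)+1\bmod 2$, and put $y_2=\varepsilon_4+\langle y_1,\varepsilon_4\rangle y_1$ and $y_3=y_2+\varepsilon_1$. These three vectors are pairwise orthogonal, $q$ is odd on each of them, and $q(y_3)=-q(y_2)$. Let $y_4$ span their orthogonal complement, interchange $y_2$ and $y_3$ if necessary, and take the dual basis.
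\end{proof}

\section{A vanishing theorem}\label{sec-van}
This section uses no representation theory.

\begin{thm}\label{thm-van}
If $\xi$ is regular, then $M_{2,j}(\Gamma[2],\xi)=\{0\}$ for all $j\geq0$.
\end{thm}

\subsection{Sixteen points in projective four-space}
Let $o_1,\dots,o_6$ be the odd characteristics. Their sum is zero, and each even characteristic equals $\sum_{i\in I}o_i$ for a triple $I$ that is unique up to complement. Let $\PP^4$ be the projective space of the lattice $\Z^6/\Z(1,\dots,1)$, write $p_1,\dots,p_6$ for the coordinates of $\Z^6$, and put $\Delta=\prod_{i<l}(p_i-p_l)$. For $a=\sum_{i\in I}o_i$ with $|I|\in\{1,3\}$, let $z_a\in\PP^4$ be the class of the indicator vector of $I$.

For $(\tau,v)\in\mathfrak H_2\times\PP^1$ choose $v'\in\C^2$ independent of $v$ and put
\[
p_i=\vartheta_{o_i}(\tau,v')/\vartheta_{o_i}(\tau,v).
\]
The resulting point $p(\tau,v)\in\PP^4$ does not depend on $v'$ and is invariant under $\Gamma[2]$. If no even $\vartheta_a$ vanishes at $\tau$, then $\tau$ corresponds to a curve of genus $2$ whose ordered branch points are the zeros of the six linear forms $\vartheta_{o_i}$, see \cite[Section 3]{CvdG2}. The $p_i$ are these points in a coordinate in which $v$ is at infinity. Therefore $p$ induces an isomorphism of varieties
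\begin{equation}\label{eq-M07}
\Gamma[2]\backslash\bigl\{(\tau,v):\textstyle\prod_a\vartheta_a\neq0\bigr\}\cong\PP^4\setminus\{\Delta=0\}.
\end{equation}
For a non-zero rational function $f$ on $\PP^4$, let $\mult_af$ be the multiplicity at $z_a$ of its numerator minus that of its denominator. The next lemma is a variant of the holomorphy criterion in \cite{CvdG2}.

\begin{lem}\label{lem-mult}
For each $a$ there is a component of $\{\vartheta_a=0\}\subset\mathfrak H_2\times\PP^1$ along which $\vartheta_a$ has order $1$, the other $\vartheta_b$ have order $0$, and $f\circ p$ has order $\mult_af$ for every $f$.
\end{lem}
\begin{proof}
For the last assertion it suffices that four affine coordinates centred at $z_a$ are divisible by $\vartheta_a$, and that the quotients map the component onto a Zariski dense subset of $\PP^3$.

For $a=o_1$ we use the coordinates $(p_i-p_2)/(p_1-p_2)$ with $i\geq3$. Along $\vartheta_a=0$ the function $p_1$ has a simple pole, while $p_2,\dots,p_6$ are five arbitrary distinct points of the affine line. This settles the odd case.

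Since $\Gamma$ permutes the even characteristics transitively, it remains to consider $a=(1,1,1,1)$ and the divisor $\tau_{12}=0$, where $\vartheta_a$ vanishes simply and no other $\vartheta_b$ vanishes identically. Let $\theta_r$, for $r=1,2,3$, be the even theta functions of degree one, and put $\eta_r=\theta_r''/(2\pi i\,\theta_r)$, evaluated at $z=0$. By the heat equation, the linear forms $\vartheta_{o_i}$ in the two triples attached to $a$ are proportional to
\[
v_1+\tau_{12}\,\eta_r(\tau_{22})v_2+O(\tau_{12}^2)\qquad\text{and}\qquad
v_2+\tau_{12}\,\eta_r(\tau_{11})v_1+O(\tau_{12}^2).
\]
Up to a common unit and signs, the differences of the $p_i$ within the triples thus have leading terms
\[
\tau_{12}(\eta_r-\eta_s)(\tau_{22})/v_1^2\qquad\text{and}\qquad\tau_{12}(\eta_r-\eta_s)(\tau_{11})/v_2^2,
\]
and the other differences have order $0$. The function $(\eta_1-\eta_2)/(\eta_1-\eta_3)$ is a modular $\lambda$-function, so it is not constant. Letting $\tau_{11}$, $\tau_{22}$ and $v_1/v_2$ vary gives the density.
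\end{proof}

Suppose from now on that $\xi$ is regular and that $0\neq F\in M_{2,j}(\Gamma[2],\xi)$. With the notation of Lemma \ref{lem-diag}, define integers $e_a$ by
\begin{equation}\label{eq-mono}
\prod_a\vartheta_a^{e_a}=\vartheta_{b_1}^{\pm1}\vartheta_{b_2}\vartheta_{b_3}^{-1}\vartheta_{b_4}^{c}\cdot
\Bigl(\prod_{a_1=0}\vartheta_a\Bigr)^{d}\cdot\vartheta_0^{d'},
\end{equation}
where $d'$ is chosen so that $\sum e_a=4$. The product over the hyperplane $a_1=0$ has $T=0$ and has degree $2$ in $v$. So \eqref{eq-mono} transforms with $k=2$ and character $\xi$. The action of $-1_4$ shows that its degree in $v$ has the parity of $j$, and we choose $d$ so that this degree equals $j$.

Then $f=F/\prod\vartheta_a^{e_a}$ is a $\Gamma[2]$-invariant function on $\mathfrak H_2\times\PP^1$. As modular forms are algebraic, it is a regular function on the variety \eqref{eq-M07}. Thus $f=P/\Delta^N$ for a form $P\neq0$ of degree $15N$. Since $F$ is holomorphic, Lemma \ref{lem-mult} gives
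\begin{equation}\label{eq-mult}
\mult_aP\geq N\mult_a\Delta-e_a\qquad\text{for all }a.
\end{equation}

\subsection{Reduction modulo two}
The conditions \eqref{eq-mult} are linear in $P$ and defined over $\Q$. We may therefore replace $P$ by a solution with coprime integer coefficients. Its reduction $\bar P$ modulo $2$ is non-zero and satisfies \eqref{eq-mult} at the reduced points. The multiplicities of $\Delta$ do not change, since the $z_a$ have entries $0$ and $1$.

The map $p\mapsto(\sum p_i,\sum p_io_i)$ is an isomorphism $\F_2^6/(1,\dots,1)\to\F_2\oplus\F_2^4$, and it sends $z_a$ to $(1,a)$. So the sixteen points become the rational points of an affine space over $\F_2$, with coordinates $x_1,\dots,x_4$. On this space $\bar P$ is a polynomial of degree at most $15N$, and $\bar\Delta$ is a product of $15$ non-constant affine-linear forms.

Let $u_1,\dots,u_4$ be indeterminates. Put $\mathbb K=\F_2(u_1,\dots,u_4)$ and $u_a=\sum a_iu_i$. Recall that in characteristic $2$ the Moore matrix $(u_i^{2^r})$ is invertible exactly when the $u_i$ are linearly independent over $\F_2$. We can thus define a curve $x(s)$ by
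\[
\sum_{i=1}^4x_i(s)\,u_i^{2^r}=s^{2^r}\qquad(r=0,1,2,3).
\]
Each $x_i(s)$ is a $\mathbb K$-linear combination of $s,s^2,s^4,s^8$, and $x(u_a)=a$ for all $a$. Put $t=1/s$ and
\[
R=\mathbb K[[t^4,t^6,t^7]]=\Bigl\{\sum r_it^i:\ r_1=r_2=r_3=r_5=r_9=0\Bigr\}.
\]
The elements $\beta_i=u_{b_i}$ are algebraically independent. Put
\[
\phi=(1-\beta_1t)^{\pm1}(1-\beta_2t)(1-\beta_3t)^{-1}(1-\beta_4t)^c.
\]

\begin{lem}\label{lem-curve}
There is an $r\in R$ such that $r\phi$ is a non-zero polynomial in $t$ of degree at most $4$.
\end{lem}
\begin{proof}
We first show that $\bar P(x(s))\neq0$. By considering the homogeneous part of $\bar P$ of lowest degree, it is enough to show that the direction of $x'(0)$ takes a dense set of values in $\PP^3$ as $u$ is specialized. This direction is the solution $y$ of $\sum y_iu_i^{2^r}=0$ for $r=1,2,3$. Given $y\in\overline\F_2^{\,4}$ with $\F_2$-independent entries, choose $u\neq0$ with $\sum y_i^{1/2^r}u_i=0$ for $r=1,2,3$. If the $u_i$ were dependent, a change of basis over $\F_2$ would give $u_4=0$, and the Moore matrix of $y_1^{1/8},y_2^{1/8},y_3^{1/8}$ would force $u=0$. So every such $y$ occurs.

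Let $\ell$ be a non-constant affine-linear form over $\F_2$. Then $\ell(x(s))$ has degree at most $8$ and vanishes at exactly eight of the $u_a$. So these are all its roots, they are simple, and $t^8\ell(x(s))$ is a unit of $R$. In particular $\rho=\prod_{a_1=0}(1-u_at)$ is a unit of $R$. Also $t^{120N}\bar P(x(s))\in R$. It follows that
\[
g=\bar P(x(s))/\bar\Delta(x(s))^N
\]
is a non-zero element of $R$. By \eqref{eq-mult}, $g_1(s)=g\prod(s-u_a)^{e_a}$ is a polynomial in $s$. Since $\sum e_a=4$ and $u_0=0$, we get $g\rho^d\phi=t^4g_1(1/t)$. The left side is a power series in $t$, so the right side is a polynomial in $t$ of degree at most $4$. Take $r=g\rho^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-van}]
The vanishing of the coefficients of $t^5,\dots,t^9$ in $r\phi$ is a system of five linear equations in $r_0,r_4,r_6,r_7,r_8$. By Lemma \ref{lem-curve} it has a non-zero solution, so its determinant vanishes. This determinant is a polynomial in the $\beta_i$. Hence there is still a non-zero solution after putting $\beta_4=0$. For such a solution write $r\phi\equiv h\bmod t^{10}$ with $\deg h\leq4$.

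If the exponent of $1-\beta_1t$ is $+1$, then
\[
(1-\beta_1t)(1-\beta_2t)\,r\equiv(1-\beta_3t)\,h\mod t^{10}.
\]
Put $\alpha=\beta_1+\beta_2$ and $\delta=\beta_1\beta_2$. The coefficients of $t^6,t^7,t^8,t^9$ give, in turn,
\[
r_6=\delta r_4,\qquad r_7=\alpha\delta r_4,\qquad r_8=(\alpha^2\delta+\delta^2)r_4,\qquad\alpha^3\delta r_4=0.
\]
So $r\equiv r_0$, and the congruence is an equality of polynomials. Evaluating at $t=1/\beta_3$ gives $r_0=0$.

If the exponent is $-1$, then
\[
(1-\beta_2t)\,r\equiv(1-\beta_1t)(1-\beta_3t)\,h\mod t^{10}.
\]
The coefficients of $t^9,t^8,t^7$ give $r_8=r_7=r_6=0$. Again we get an equality of polynomials, so $r_0+r_4t^4$ vanishes at $1/\beta_1$ and $1/\beta_3$. Hence $r_0=r_4=0$.

In both cases the solution is zero, which is a contradiction.
\end{proof}

\section{Representations of \texorpdfstring{$\GSp(4,\Q_2)$}{GSp(4,Q2)}}\label{sec-loc}
Let $\psi$ be the character of $\Q_2$ with kernel $\Z_2$ that equals $e^{-2\pi ix}$ on $\Z[1/2]$. Let $U$ be the maximal unipotent subgroup consisting of the elements $m\mat1y01n(X)$, and let $\bar B$ be the opposite Borel subgroup. The group $K$ is normal in $G(\Z_2)$ and has the Iwahori factorization $K=(K\cap U)(K\cap\bar B)$.

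\subsection{Generic representations}
The following argument is of a kind that goes back to Rodier \cite{Rodier}.

\begin{lem}\label{lem-gen}
If $\pi$ is an irreducible generic representation of $G(\Q_2)$ with $\pi^K\neq0$, then some regular character of $K(2)/K$ occurs in $\pi^K$.
\end{lem}
\begin{proof}
Let $\lambda$ be a Whittaker functional for the character $\psi_U=\psi(y/4+X_{22}/8)$, which is trivial on $K\cap U$. By the Iwasawa decomposition and the normality of $K$, there are $v\in\pi^K$ and a diagonal element $h$ with $\lambda(hv)\neq0$. Then $\psi_U$ is trivial on $h(K\cap U)h^{-1}$, so both simple roots take integral values on $h$. It follows that $hv$ is fixed by $K\cap\bar B$. Its average $v'$ over $K\cap U$ therefore lies in $\pi^K$, and $\lambda(v')=\lambda(hv)\neq0$. As $K(2)/K$ is abelian, $\lambda$ is non-zero on some eigenvector of $K(2)$ in $\pi^K$. Its character agrees with $\psi_U$ on $K(2)\cap U$, which is \eqref{eq-reg}.
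\end{proof}

\subsection{Fixed vectors in the Weil representation}
Let $V$ be a quaternion algebra over $\Q_2$, with a bilinear form $(\,,)$ proportional to the polarized norm. In the Weil representation on $\cS(V^2)$, the element $n(X)$ multiplies $\varphi$ by $\psi(\frac12\sum X_{kl}(x_k,x_l))$, the element $\bar n(-X)$ multiplies the Fourier transform $\hat\varphi$ by the same function, and $m(A)$ sends $\varphi(x)$ to $\varphi(xA)$ if $A\in\GL(2,\Z_2)$. In particular, if $L\subset V$ is a self-dual lattice, then all functions on $(\frac12L/2L)^2$ are fixed by $K$.

Let $\HH=\Q^4$ be Hamilton's quaternions with the standard inner product, and put $V^-=\HH\otimes\Q_2$. Let $\cO$ be the Hurwitz order, or its completion at $2$. Its dual lattice is the prime ideal $\fP$ above $2$, a root lattice of type $D_4$, and $\cO/\fP=\F_4$. The three lattices $L$ strictly between $\fP$ and $\cO$ are self-dual, and one of them is the standard lattice. The isometry group $W=W(F_4)$ of $\cO$ has order $1152$. It permutes the three lattices transitively, with stabilizer $W(B_4)$.

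Put $\cU=\cS((V^-)^2)^K$. Let $\cU_L$ be the space of functions on $(\frac12L/2L)^2$, and $\cU_0$ that of functions on $(\frac12\fP/2\cO)^2$.

\begin{lem}\label{lem-U}
We have $\cU/\cU_0=\bigoplus_L\cU_L/\cU_0$ and $\cU^{K(4)}=\cU_0$.
\end{lem}
\begin{proof}
Since $\cO$ is the set of elements of integral norm, invariance under the elements $n(8E_{kk})$ and $\bar n(8E_{kk})$ says that $\varphi$ and $\hat\varphi$ are supported on $(\frac12\cO)^2$. The space of such functions is the direct sum, over $w\in(\cO/\fP)^4$, of the subspaces $\cS_w$ on which $\varphi$ is supported where $2x\equiv(w_1,w_2)$ and $\hat\varphi$ is supported where $2x\equiv(w_3,w_4)$.

The pairing $[w,w']=2(w,w')\bmod2$ on $\cO/\fP$ is alternating and non-degenerate. The elements $n(4E_{12}+4E_{21})$, $\bar n(4E_{12}+4E_{21})$ and $m(1+4Y)$ act on $\cS_w$ by signs, with exponents
\[
[w_1,w_2],\qquad[w_3,w_4],\qquad\textstyle\sum_{k,l}Y_{kl}[w_k,w_{l+2}].
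\]
So $\cU$ is the sum of those $\cS_w$ for which $w_1,\dots,w_4$ lie on one line $L/\fP$. For a given $L$ their sum is $\cU_L$, and $\cS_0=\cU_0$. Finally, $n(4E_{kk})$ and $\bar n(4E_{kk})$ act trivially on $\cS_w$ exactly when $w_k=0$ and $w_{k+2}=0$ respectively.
\end{proof}

\subsection{Packets with two elements}

\begin{prop}\label{prop-packet}
If $\pi^-(\sigma_1,\sigma_2)^K\neq0$, then $\pi^+(\sigma_1,\sigma_2)^K\neq0$.
\end{prop}
\begin{proof}
For a quaternion algebra $V$, the group $\SO(V)$ consists of the maps $x\mapsto h_1xh_2^{-1}$ where $h_1$ and $h_2$ have equal norms. Twisting both $\sigma_i$ by the same unitary character does not change the restrictions of $\pi^\pm$ to $\Sp(4)$.

\emph{Step 1: the conductors.} By Lemma \ref{lem-U}, the restriction of $\sigma_1'\otimes\sigma_2'^\vee$ to the compact group $\SO(V^-)$ shares a constituent with some $\cU_L$. After conjugation we may take $L=\Z_2^4$. There is then a non-zero vector fixed by all $h$ with $(h-1)L\subset4L$. Two kinds of elements have this property.

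The first are the pairs $h_i=1+4y_i$ with $y_i\in\cO$ and equal norms. Indeed, $y_1$ and $y_2$ have the same trace modulo $2$, so $y_1-y_2$ reduces into $\F_2=L/\fP$, and $y_1x-xy_2\in L$ for $x\in L$. These pairs form a normal subgroup of $(V^-)^\times\times(V^-)^\times$, so they act trivially on all of $\sigma_1'\otimes\sigma_2'^\vee$. Hence $1+4\cO$ acts on $\sigma_1'$ and $\sigma_2'$ by the same character of the norm. After a twist, both are trivial on $1+4\cO=1+\fP^4$.

The second are the pairs $(h,h)$ with $h\in1+\fP^3\subset1+2L$, because $L$ is a ring whose commutators $xy-yx$ lie in $2L$. So if one $\sigma_i'$ is trivial on the normal subgroup $1+\fP^3$, then so is the other.

For $n\geq1$, the representation $\sigma_i'$ is trivial on $1+\fP^n$ if and only if $\sigma_i$ has conductor exponent at most $n+1$. Thus the central character is trivial on $1+4\Z_2$, and either (i) both conductor exponents are at most $4$, or (ii) both equal $5$.

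\emph{Step 2: test vectors.} Let $\sigma$ be $\sigma_1^\vee$ or $\sigma_2$, let $v^0$ be its new vector, and put $v=\diag(4,1)v^0$. Then $v$ is fixed by the diagonal matrices with entries in $1+4\Z_2$. In case (i) it is fixed by $\mat1b01$ and $\mat10c1$ for $b,c\in4\Z_2$. In case (ii) we have
\begin{equation}\label{eq-sign}
\mat1b01v=(-1)^{b/2}v,\qquad\mat10c1v=(-1)^{c/4}v\qquad(b\in2\Z_2,\ c\in4\Z_2).
\end{equation}
Indeed, $v+\mat1201v$ and $v+\mat1041v$ are translates of vectors of level $2^4$, so they vanish.

The Hecke integral at $s=1/2$ is a functional on $\sigma$ that is invariant under the matrices $\diag(y,1)$. Its value on $v$ is a non-zero multiple of $L(1/2,\sigma)\neq0$. Let $v_1\otimes v_2$ and $\lambda$ be the resulting vector in, and functional on, $\sigma_1^\vee\otimes\sigma_2$.

\emph{Step 3: the lift.} Let $V^+$ be the algebra of $2\times2$ matrices over $\Q_2$, with $(x,x)=2\det x$. Write $(b,c)$ for $\mat0bc0$. Let $\Lambda=\Z_2^2$ in case (i), and let $\Lambda$ be spanned by $(\frac12,1)$ and $(\frac12,-1)$ in case (ii). In the latter case
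\[
4\Lambda=\{(b,c)\in2\Z_2\times4\Z_2:\ b/2\equiv c/4\bmod2\}.
\]
In both cases $L^+=\Z_2E_{11}\oplus\Z_2E_{22}\oplus\Lambda$ is self-dual. So the characteristic function $\varphi^0$ of $x^0+(2L^+)^2$, where $x^0=(\frac12E_{11},\frac12E_{22})$, is fixed by $K$.

The orbit of $x^0$ under $\SO(V^+)$ is closed. Its stabilizer $H$ consists of the pairs $(h,h)$ with $h$ diagonal, and it preserves $\lambda$. Therefore
\[
I(\varphi,v)=\int_{H\backslash\SO(V^+)}\varphi(h^{-1}x^0)\,\lambda(hv)\,dh
\]
is an invariant pairing of $\cS((V^+)^2)$ with $\sigma_1^\vee\otimes\sigma_2$. Suppose that $\varphi^0(h^{-1}x^0)\neq0$, that is, $h_1^{-1}E_{kk}h_2\in E_{kk}+4L^+$ for $k=1,2$. After multiplying $h$ by an element of $H$, this gives
\[
h_1^{-1}=\begin{pmatrix}1&b_1\\c_1&1\end{pmatrix},\quad
h_2=\begin{pmatrix}y&b_2\\c_2&y'\end{pmatrix},\qquad
y,y'\in1+4\Z_2,\quad(b_2,c_1),(b_1,c_2)\in4\Lambda.
\]
By Step 2 such an $h$ fixes $v_1\otimes v_2$: in case (ii) the four signs from \eqref{eq-sign} cancel in pairs. Hence $I(\varphi^0,v_1\otimes v_2)\neq0$, and the big theta lift $\Pi$ of $(\sigma_1,\sigma_2)$ has a non-zero $K$-fixed vector.

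This vector is fixed by the product $\tilde K$ of $K$ with a small principal congruence subgroup of $G(\Z_2)$. The group $\tilde K$ is normal in $G(\Z_2)$ and has Iwahori factorizations. By \cite[Corollaire 3.9]{Bernstein}, the subrepresentation generated by $\Pi^{\tilde K}$ is a direct summand of $\Pi$. But $\Pi$ has finite length and has the unique irreducible quotient $\pi^+(\sigma_1,\sigma_2)$, see \cite{GT2}. So this quotient has a non-zero $\tilde K$-fixed vector.
\end{proof}

\section{Isotypical decomposition in weight two}\label{sec-two}
\subsection{Forms of general type}
Let $\cM_j$ be the space of holomorphic automorphic forms of weight $(2,j)$ on $G(\mathbb A)$, in the unitary normalization, that are fixed by $G(\Z_p)$ for all odd $p$. It is a smooth representation of $G(\Q_2)$. A $K$-fixed vector is determined by its restrictions to the cosets $\Sp(4,\mathbb R)\diag(1,1,\nu,\nu)$ with $\nu\in\Z_2^\times$. These restrictions lie in $M_{2,j}(\Gamma[4,8])$, and every element of that space arises in this way.

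\begin{lem}\label{lem-nogen}
No irreducible generic subquotient of $\cM_j$ has a non-zero $K$-fixed vector.
\end{lem}
\begin{proof}
Otherwise a regular character would occur in $\cM_j$, by Lemma \ref{lem-gen} and the compactness of $K(2)$. Condition \eqref{eq-reg} is stable under inversion and under conjugation by $\diag(1,1,\nu,\nu)$. One of the restrictions would therefore contradict Theorem \ref{thm-van}.
\end{proof}

\begin{thm}\label{thm-general}
For all $j\geq0$ we have $\SG_{2,j}(\Gamma[4,8])=\{0\}$.
\end{thm}
\begin{proof}
Suppose that a representation $\pi$ of type \textbf{(G)} contributes to $\cM_j^K$. By Proposition \ref{prop-packet}, the generic member $\pi_2'$ of the packet of $\pi_2$ has a non-zero $K$-fixed vector. By Section \ref{sec-arthur}, replacing $\pi_2$ by $\pi_2'$ gives an automorphic representation. So $\pi_2'$ occurs in $\cM_j$, contrary to Lemma \ref{lem-nogen}.
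\end{proof}

\subsection{Theta series}
For $\varphi\in\cS((V^-)^2)$ and $P\in\cH_j$ put
\[
\Theta(\varphi\otimes P)(\tau,v)=\sum_{x\in\Z[1/2]^{4\times2}}\varphi(x)\,P(xv)\,e^{\pi i\tr(x^tx\tau)}.
\]
This is a modular form of weight $(2,j)$ whose level is a power of $2$, and $\Theta$ is equivariant for $\Sp(4,\Q_2)$. The genus of $\cO$ has one class, and $\mathrm O(V^-)$ preserves $\cO$. So the image of $\Theta$ consists of the theta lifts from $\mathrm O(\HH)$ of this weight, formed with the unramified test functions at odd primes.

\begin{thm}\label{thm-theta}
For all $j\geq0$, the map $\Theta$ is an isomorphism of representations of $\Gamma/\Gamma[4,8]$,
\[
(\cU\otimes\cH_j)^W\cong M_{2,j}(\Gamma[4,8]).
\]
In particular, for $\gamma\in\Gamma$,
\[
\sum_{j\geq0}\tr\bigl(\gamma\mid M_{2,j}(\Gamma[4,8])\bigr)\,t^j=
\frac1{1152}\sum_{w\in W}\tr\bigl((\gamma,w)\mid\cU\bigr)\,\frac{1-t^2}{\det(1-tw)}.
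\]
The same holds for $\Gamma[4]$, with $\cU_0$ in place of $\cU$.
\end{thm}
\begin{proof}
For $j=0$, Igusa \cite{Igusa64} showed that the target has dimension $695$ and is spanned by products of four theta constants. The source has the same dimension, by the computation in Section \ref{sec-dim}. Now let $j>0$.

\emph{Cusp forms are in the image.} Let $\pi$ be a cuspidal representation contributing to $\cM_j^K$. By Theorem \ref{thm-general} it has type \textbf{(Y)}, with $\mu_1$ and $\mu_2$ of weight $j+2$. By Lemma \ref{lem-nogen}, $\pi_2=\pi^-(\mu_{1,2},\mu_{2,2})$. So the $\mu_i$ transfer to $\HH^\times$. By \cite[Section 8]{Roberts}, the theta lift of the transferred pair is a non-zero cuspidal representation with the same local components as $\pi$. It equals $\pi$ by multiplicity one.

\emph{All forms are in the image.} Since $j>0$, the Siegel operator takes values in cusp forms. So the constant term along the Klingen parabolic embeds the quotient of $\cM_j$ by its cusp forms in $\bigoplus_{\chi,\mu}\chi_2\rtimes\mu_2$. Here $\mu$ is a cuspidal representation of $\GL(2)$ of weight $j+2$, $\chi$ is a character of finite order, both are unramified at odd primes, and the induction is normalized. The inducing character is unitary because its exponent is $k-2=0$.

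These unitarily induced representations are semisimple. By \cite[Table A.1]{RS} and \cite{GT2}, they have a non-generic constituent only if $\chi_2=1$, hence $\chi=1$, and $\mu_2$ is a discrete series. That constituent is $\pi^-(\mu_2,\mu_2)$ and it occurs once. By Lemma \ref{lem-nogen}, the image of $\cM_j^K$ lies in the sum of these constituents. For each such $\mu$, let $\mu'$ be its transfer to $\HH^\times$. The constant term of the theta lift of $(\mu',\mu')$ to $G$ is its theta lift to $\GL(2)$, which is $\mu$ by the theorem of Eichler and Shimizu. By irreducibility these constant terms fill up $\pi^-(\mu_2,\mu_2)$. Thus every element of $M_{2,j}(\Gamma[4,8])$ is in the image of $\Theta$, and averaging over $K$ and $W$ gives surjectivity.

\emph{Injectivity.} Write $\cS((V^-)^2)=\bigoplus_\varrho\theta(\varrho)\otimes\varrho$, where $\varrho$ runs over the irreducible representations of the compact group $\mathrm O(V^-)$ that occur. The $\theta(\varrho)$ are irreducible and pairwise inequivalent \cite[Chapter 3]{MVW}. So the kernel of $\Theta$ on $(\cS((V^-)^2)\otimes\cH_j)^W$ is $\bigoplus\theta(\varrho)\otimes N_\varrho$, where $N_\varrho$ is a subspace of the space $(\varrho\otimes\cH_j)^W$ of automorphic forms on $\mathrm O(\HH)$.

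At an odd prime, the Hecke algebra of $\mathrm O(4)$ acts on the unramified test function through that of $\Sp(4)$, and this function generates the lift of any unramified representation \cite[Chapter 5]{MVW}. At infinity the lift of $\cH_j$ is irreducible \cite{KV}. So if $N_\varrho\neq0$, it contains a Hecke eigenform. This form generates an irreducible automorphic representation $\Sigma$ whose local lifts to $\Sp(4)$ are non-zero and whose global lift is zero. By Rallis's tower property, its lifts to smaller symplectic groups vanish too. Under these conditions the non-vanishing criterion of \cite{GQT} forces the standard $L$-function of $\Sigma$ to vanish at $s=1$. But since $j>0$, this $L$-function is $L(s,\mu_1\times\mu_2^\vee)$ for unitary cuspidal representations $\mu_i$ of $\GL(2)$, and it has no zero at $s=1$. Hence $N_\varrho=0$.

The trace formula follows from $\sum_j\tr(w\mid\cH_j)t^j=(1-t^2)/\det(1-tw)$, and the last assertion follows from Lemma \ref{lem-U}.
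\end{proof}

\subsection{Generating series}\label{sec-dim}
Put $H(\Gamma')=\sum_{j\geq0}\dim M_{2,j}(\Gamma')\,t^j$, and
\begin{align*}
h_0&=\frac{5+5t^4+5t^8+t^{12}}{(1-t^6)(1-t^8)(1-t^{12})},&
h_1&=\frac{2+t^2+t^4}{(1-t^2)(1-t^4)(1-t^6)},\\
h_2&=\frac{1+t^2+2t^4}{(1-t^2)^2(1-t^6)},&
h_3&=\frac{2t+t^3+t^5}{(1-t^2)^2(1-t^6)}.
\end{align*}

\begin{cor}\label{cor-dim}
We have $H(\Gamma[2])=h_0$, $H(\Gamma[2,4])=h_0+15h_1$, and
\begin{align*}
H(\Gamma[4])={}&h_0+15h_1+15h_2+20h_3,\\
H(\Gamma[4,8])={}&H(\Gamma[4])+\frac{195+660t+630t^2+180t^3+15t^4}{(1-t^2)^3}\\
&+\frac{360+540t+420t^2+300t^3+60t^4}{(1-t^2)^2(1-t^4)}
+\frac{90+60t+60t^3+30t^4}{(1-t^2)(1-t^4)(1-t^6)}.
\end{align*}
The characters of $\Gamma[2]/\Gamma[4]$ that occur in weight two form four orbits under $\fS_6$, of sizes $1$, $15$, $15$ and $20$. Their multiplicities have the generating series $h_0$, $h_1$, $h_2$ and $h_3$.
\end{cor}
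\begin{proof}
For the standard lattice $L$, the space $\cU_L$ has a basis indexed by the quadruples $(a_1,\dots,a_4)$ of characteristics, corresponding to the products $\prod\theta_{a_i}$. The subspace $\cU_0$ is spanned by the quadruples with sum zero. For those, the character $\prod\chi_{a_i}$ determines, and is determined by, the span $E\subset\F_2^4$ of the differences $a_i-a_1$. This span is zero, one of $15$ lines, one of $15$ isotropic planes, or one of $20$ non-isotropic planes.

In the variables $2x_1,2x_2\in\fP/4\cO$ the summands are as follows. We use that $2\cO/2\fP\cong\F_4$ and that the other twelve classes of $\fP/2\fP$ are the pairs of opposite roots.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c}
$E$ & representation of $W$ & dimension\\ \hline
$0$ & $\C[\F_4]\otimes\C[\F_4]$ & $16$\\
$\langle\varepsilon_1\rangle$ & (functions on root lines) $\otimes\ \C[\F_4]$ & $48$\\
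$\langle\varepsilon_1,\varepsilon_2\rangle$ & functions on ordered pairs of root lines at angle $\pi/3$ & $96$\\
$\langle\varepsilon_1,\varepsilon_3\rangle$ & (odd functions on $\fP/4\cO$) $\otimes\ \C[\F_4]$ & $96$
\end{tabular}
\end{center}
The harmonic invariants of a reflection group with degrees $d_1,\dots,d_4$ have the series $(1-t^2)/\prod(1-t^{d_i})$. We apply this row by row.

In the first row $W$ acts through $\fS_3=W/W(D_4)$. The trivial, sign and standard representations have multiplicities $5$, $1$ and $5$. The invariants of $W(D_4)$ have degrees $2,4,4,6$, and $\fS_3$ acts on the two quartics by its standard representation. This gives $h_0$.

In the second row there are two orbits, whose stabilizers have degrees $2,2,4,6$ and $2,2,2,4$. This gives $h_1$. In the third row there is one orbit, with stabilizer $\{\pm1\}\times W(A_2)$. This gives the even part of $1/((1-t)^2(1-t^3))$, which is $h_2$.

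In the last row, the elements of order $4$ in $\fP/4\cO$ form two orbits, with stabilizers $W(C_3)$ and $W(A_3\times A_1)$. Both map onto $\fS_3$, and for both the standard representation of $\fS_3$ occurs in degrees $2$ and $4$ of the coinvariant algebra. We get the odd part of
\[
(2+t^2+t^4)\Bigl(\frac1{(1-t)(1-t^4)(1-t^6)}+\frac1{(1-t^2)(1-t^3)(1-t^4)}\Bigr),
\]
which is $h_3$. The characters trivial on $\Gamma[2,4]$ are those with $\dim E\leq1$.

By Lemma \ref{lem-U}, the remaining contribution to $H(\Gamma[4,8])$ is that of $((\cU_L/\cU_0)\otimes\cH_j)^{W(B_4)}$. It is a sum over the multisets of four characteristics with non-zero sum. A multiset with $e$ odd members and with multiplicities $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$ contributes $t^e$ divided by the first, second or third denominator in the statement. The numerators are therefore
\begin{gather*}
\textstyle\sum_e\binom{10}{4-e}\binom6et^e-15(1+3t^2)-20(3t+t^3),\\
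10(36+54t+15t^2)+6t^2(45+50t+10t^2),\qquad 10(9+6t)+6t^3(10+5t),
\end{gather*}
where the subtracted terms count the affine planes in $\F_2^4$.
\end{proof}

The first few values of $\dim M_{2,j}(\Gamma')$ are as follows.
\[
\begin{array}{c|c|c|c|c|c}
j&0&1&2&3&4\\ \hline
\Gamma[2]&5&0&0&0&5\\
\Gamma[2,4]&35&0&45&0&95\\
\Gamma[4]&50&40&90&100&200\\
\Gamma[4,8]&695&1300&2535&3760&5825
\end{array}
\]

\begin{remark}
The entries $1300$ and $45$ agree with the Hilbert functions found by other methods in \cite[Theorem 7.2]{FSM} and \cite{Wieber}.
\end{remark}

\subsection{Higher levels}

\begin{prop}\label{prop-quad}
Let $E$ be a quadratic field of discriminant $d$. Let $\mu$ be a cuspidal representation of $\mathrm{PGL}(2,\mathbb A_E)$ of level one and parallel weight $j+2\geq2$ that is not isomorphic to its Galois conjugate. Then $\SG_{2,j}(\Gamma[|d|])\neq\{0\}$.
\end{prop}
\begin{proof}
This is the familiar lift from a quadratic field, compare \cite{Roberts}. Let $\epsilon$ be the quadratic character of $E$. The automorphic induction of $\mu$ to $\GL(4)$ is cuspidal. Its exterior square contains both $1$ and $\epsilon$, so it is a parameter of type \textbf{(G)} with similitude character $\epsilon^j$. At infinity it is twice the parameter of the discrete series of weight $j+2$, so the packet contains the holomorphic limit of discrete series of weight $(2,j)$. At primes not dividing $d$ it is unramified.

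At a prime $p$ dividing $d$ it is a sum of characters, each of which is unramified or an unramified twist of $\epsilon_p$. The packet then consists of constituents of a principal series induced from a character of conductor dividing $d$. By Jacquet's lemma, these have non-zero vectors fixed by the principal congruence subgroup of level $d$. Now apply Section \ref{sec-arthur}.
\end{proof}

\begin{cor}\label{cor-sharp}
\begin{enumerate}
\item For $N=5$ and $N=8$ we have $\SG_{2,j}(\Gamma[N])\neq\{0\}$ for all large even $j$. In particular, $\SG_{2,j}(\Gamma[2^n])$ vanishes for all $j$ if and only if $n\leq2$.
\item Every cohomological cuspidal representation of $\mathrm{PGL}(2)$ over $\Q(i)$ of level one is a base change from $\Q$.
\end{enumerate}
\end{cor}
\begin{proof}
Over $\Q(\sqrt5)$ and $\Q(\sqrt2)$, the number of Hilbert eigenforms of level one and even parallel weight $j+2$ grows quadratically in $j$. The Galois-invariant ones are base changes of elliptic forms of bounded level, so their number is $O(j)$. This gives (1). For (2), Proposition \ref{prop-quad} with $d=-4$ and Theorem \ref{thm-general} show that the representation is Galois-invariant, hence a base change.
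\end{proof}

The second assertion was observed numerically in \cite{FGT}.

\section{Isotypical decomposition in weight three}\label{sec-three}
We return to level $2$ and to the notation of \cite[Section 5]{BC}. For $j>0$ even and $k\geq4$, and with $(l,m)=(j+k-3,k-3)$, Theorem 5.3 there states that
\begin{equation}\label{eq-BC}
\iso_{\fS_6}\SG_{k,j}(\Gamma[2])=-\tfrac14\Bigl((E_c-E_{c,\mathrm{Eis}}-E_{c,\mathrm{endo}})(A_2[2],V_{l,m})+2\,\iso_{\fS_6}S^{\mathbf{(Y)}}_{k,j}(\Gamma[2])\Bigr).
\end{equation}
Here $E_c$ is a fixed linear combination of values of the character of $V_{l,m}$ at elements of finite order. The other terms are explicit in the parity of $m$, the numbers $d_{N,n}=\dim S_n(\Gamma_0(N))^{\mathrm{new}}$, and their refinements by Fricke signs.

\begin{thm}
Formula \eqref{eq-BC} holds for $k=3$ and all even $j>0$, if in $E_{c,\mathrm{Eis}}$ one puts $(d_{1,2},d_{2,2},d_{4,2})=(-1,1,0)$.
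\end{thm}

This is the convention predicted after \cite[Theorem 4.4]{BFvdG}. For the total dimension in weight three see \cite[Theorem 12.1]{CvdGG}, and for level one see \cite{Petersen}.

\begin{proof}
Let $X$ be a smooth projective toroidal compactification in level $4$ on which $\Gamma$ acts, with boundary $D$. Let $\mathcal E_{k,j}$ be the canonical extension of the bundle of weight $(k,j)$. We take $\Gamma[2]$-invariants in all cohomology groups on $X$. We claim that $H^i(X,\mathcal E_{k,j}(-D))=0$ for $i>0$ and $k\geq3$.

By \cite[Theorem VI.5.5]{FC}, $H^n=H^n(A_2[2],V_{l,m})$ has a mixed Hodge structure of weights at least $n+l+m$. Its graded pieces $\mathrm{gr}_F^q$ vanish unless $q=0$, $m+1$, $l+2$ or $l+m+3$, and these four are coherent cohomology groups of degrees $n$, $n-1$, $n-2$ and $n-3$. The group $\mathrm{gr}_F^0H^n$ is Serre dual to $H^{3-n}(X,\mathcal E_{k,j}(-D))$, and
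\[
\mathrm{gr}_F^{l+2}H^2=M_{1-m,\,l+m+2}(\Gamma[2]).
\]
Suppose that $\mathrm{gr}_F^0H^n\neq0$ for some $n\leq2$. Hodge symmetry gives $\mathrm{gr}_F^qH^n\neq0$ for some $q\geq n+l+m$. As $l>0$, this forces $n=2$, $m=0$ and $q=l+2$. But $M_{1,l+2}(\Gamma[2])=\{0\}$ by Chenevier's theorem \cite[Theorem A.5]{CvdG}. The claim follows.

By the holomorphic Lefschetz formula, the character of $S_{k,j}(\Gamma[2])$ is therefore, for fixed $j$, a quasi-polynomial in $k$ on the whole range $k\geq3$. So is the character of the Yoshida part, by R\"osner's formula \cite[Section 5.1]{BC}. Hence the left side of \eqref{eq-BC} is a quasi-polynomial for $k\geq3$.

On the right side, $E_c$ is a quasi-polynomial for $k\geq3$ by Weyl's character formula. The dimensions of newforms are quasi-polynomials in the weight $n$ for $n>2$. The only weight that leaves this range at $k=3$ is $n=m+2$, and the quasi-polynomials for $d_{1,n}$, $d_{2,n}$ and $d_{4,n}$ take the values $-1$, $1$ and $0$ at $n=2$. Two quasi-polynomials that agree for $k\geq4$ also agree at $k=3$.
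\end{proof}

\end{document}
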